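\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RM}{\mathbf{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ex}[1]{\text{Ex}\left(#1\right)}
\newcommand{\cl}{\text{cl}}

\title{Counting matroids with few non-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Draw a matroid on $n$ elements with probability proportional to $\lambda^d$, where $d$ is its number of non-bases. We show that for $\lambda<1/4$ this matroid is asymptotically almost surely sparse paving, and that it has any given sparse paving matroid $N$ as a minor once $\lambda$ is below a positive constant depending on $N$. Both conclusions also hold for almost all matroids with at most $\frac{\delta}{n}\binom{n}{\lfloor n/2\rfloor}$ non-bases, if the constant $\delta>0$ is small. Thus two conjectures of Mayhew, Newman, Welsh, and Whittle hold at densities within a constant factor of the largest that a sparse paving matroid can have. The conjectures themselves are the case $\lambda=1$, which we do not settle. In the other direction, we show that excluding a large minor of rank and corank at least three barely lowers the logarithm of the number of matroids.
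\end{abstract}

\maketitle

\section{Introduction}
The typical member of a class of graphs is often much simpler than the definition of the class suggests. Almost all triangle-free graphs are bipartite \cite{EKR}, for instance, and Osthus, Pr\"omel, and Taraz \cite{OPT} determined the numbers of edges for which this remains true. Prescribing the density in this way turns a single counting problem into a family of random models.

This paper takes the same step for matroids. Write $\MM_n$ for the set of matroids on $[n]$ and $m_n$ for its cardinality. Mayhew, Newman, Welsh, and Whittle \cite{MNWW} made the following two conjectures on a uniformly random member of $\MM_n$. The first goes back to Crapo and Rota \cite{CrapoRota}, and is stated here in an equivalent self-dual form.

\begin{conjecture}\label{conj:paving}
The proportion of matroids in $\MM_n$ that are sparse paving tends to $1$.
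\end{conjecture}

\begin{conjecture}\label{conj:minor}
For each sparse paving matroid $N$, the proportion of matroids in $\MM_n$ with an $N$-minor tends to $1$.
\end{conjecture}

Pendavingh and Van der Pol \cite{PvdPminor} pointed to the need for a workable model of random matroids, and proved Conjecture \ref{conj:minor} for $U_{2,k}$, $U_{3,6}$, $P_6$, $Q_6$, and $R_6$ by bounding the number of matroids without these minors. They later proved Conjecture \ref{conj:paving} on a logarithmic scale \cite{PvdPsparse}, and showed that almost all matroids have girth $\Omega(\log n)$ and contain any fixed uniform minor \cite{PvdPbases}. Van der Pol \cite{vdP} showed that almost all matroids have an $M(K_4)$- or a $W^3$-minor, and Critchlow \cite{Critchlow} found several families of minors in almost all sparse paving matroids.

Let $d(M)$ be the number of non-bases of $M$. For $\lambda>0$, we define a random matroid $\RM_n(\lambda)$ by
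\begin{equation*}
\PP(\RM_n(\lambda)=M)=\frac{\lambda^{d(M)}}{\sum_{M'\in\MM_n}\lambda^{d(M')}}\qquad(M\in\MM_n).
\end{equation*}
The two conjectures concern $\RM_n(1)$. Given that its rank is $r$, the matroid $\RM_n(\lambda)$ arises by choosing each $r$-set independently with probability $p=1/(1+\lambda)$, and conditioning on the chosen sets being the bases of a matroid. Bennett and Frieze \cite{BennettFrieze} studied when such a binomial family is a matroid without conditioning, which requires $p$ to be extremely close to $1$. We are mainly interested in constant $\lambda\le 1$. The entropy of $\RM_n(\lambda)$ is then a constant fraction of $\log m_n$, by Theorem \ref{thm:known} and Lemma \ref{lemma:stable} below.

In Section \ref{sec:clusters}, we show that a connected set of non-bases can be described with far fewer bits than it has members. This gives the analogue of Conjecture \ref{conj:paving} for every $p>4/5$.

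\begin{theorem}\label{thm:paving}
Fix $\lambda_0<1/4$, and let $1/n\le\lambda\le\lambda_0$. Then $\RM_n(\lambda)$ is sparse paving with probability tending to $1$.
\end{theorem}

In Section \ref{sec:minors}, we prove the Insertion Lemma, which bounds the cost of building a prescribed minor into a matroid. Unlike the arguments cited above, it applies to every sparse paving minor.

\begin{theorem}\label{thm:minor}
Let $N$ be a sparse paving matroid with $k$ non-bases. Fix $\lambda_0<1$ such that $(1+\lambda_0)^k<4$, and let $1/n\le\lambda\le\lambda_0$. Then $\RM_n(\lambda)$ has an $N$-minor with probability tending to $1$.
\end{theorem}

In particular, if $\lambda\to0$ arbitrarily slowly, then $\RM_n(\lambda)$ satisfies both conjectures in full. In Section \ref{sec:few}, we obtain a version for uniform counting. Here $h$ is the binary entropy function.

\begin{theorem}\label{thm:count}
Fix $0<\delta\le 1/120$. Among the matroids in $\MM_n$ with at most $\frac{\delta}{n}\binom{n}{\lfloor n/2\rfloor}$ non-bases, the proportion that are sparse paving tends to $1$. If $N$ is a sparse paving matroid with $k$ non-bases and $k\,h(3\delta/2)<2$, then the proportion with an $N$-minor tends to $1$ as well.
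\end{theorem}

So each $N$ is covered by some positive $\delta$, and $\delta=1/120$ covers all $N$ with at most $20$ non-bases. For comparison, no sparse paving matroid has more than $\frac{2}{n}\binom{n}{\lfloor n/2\rfloor}$ non-bases, and the class in Theorem \ref{thm:count} has $m_n^{\Omega(1)}$ members.

In Section \ref{sec:large}, we show that the strategy of \cite{PvdPminor}, which is to prove that $\log|\Ex{N}\cap\MM_n|$ is much smaller than $\log m_n$, can succeed for only finitely many $N$ of rank and corank at least $3$.

\begin{theorem}\label{thm:large}
Let $q$ be a prime power, and let $N$ be a matroid of rank and corank at least $3$ with more than $12q^3$ elements. Then
\begin{equation*}
\log|\Ex{N}\cap\MM_n|\ge\left(1-\frac1{q-1}-o(1)\right)\log m_n\qquad\text{as }n\to\infty.
\end{equation*}
\end{theorem}

Our results do not prove Conjectures \ref{conj:paving} and \ref{conj:minor} as stated. We discuss what is missing at $\lambda=1$ in Section \ref{sec:final}.

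\section{Notation and preliminaries}
\subsection{General notation}
Logarithms are binary, except for $\ln$, and $h(x):=-x\log x-(1-x)\log(1-x)$. Asymptotic notation refers to $n\to\infty$, and we assume throughout that $n$ is large.

\subsection{Matroids}
Our terminology follows Oxley \cite{Oxley}. The matroids of rank $r$ in $\MM_n$ form the set $\MM_{n,r}$, and $\RM_{n,r}(\lambda)$ is $\RM_n(\lambda)$ conditioned to have rank $r$. The class of matroids with no $N$-minor is $\Ex{N}$. For a matroid $M$ of rank $r$, we write $K(M)$ for the set of its {\em non-bases}, the dependent $r$-sets. The matroid is {\em sparse paving} if all of these are circuit-hyperplanes. Let $s_n$ be the number of sparse paving matroids in $\MM_n$.

\begin{theorem}[\cite{BPvdP,PvdPsparse}]\label{thm:known}
$\log m_n=(1+o(1))\log s_n\le\frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}$.
\end{theorem}

\subsection{Stable sets in the Johnson graph}
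Let $0<r<n$. The Johnson graph $J(n,r)$ has vertex set $V:=\binom{[n]}{r}$, and two vertices are adjacent if they share $r-1$ elements. We put
\begin{equation*}
v:=\binom nr\qquad\text{and}\qquad s:=\min\{r,n-r\}.
\end{equation*}
For $A\subseteq V$, let $\Gamma[A]$ consist of the vertices in $A$ and their neighbours. As in \cite{PvdPbases}, we split $K(M)$ into the set $W(M)$ of non-bases that have no neighbour in $K(M)$, and the remainder $U(M)$. The members of $W(M)$ are the circuit-hyperplanes, so $M$ is sparse paving if and only if $U(M)=\emptyset$. The next lemma is well known.

\begin{lemma}\label{lemma:toggle}
If $M\in\MM_{n,r}$ and $X\in V$ has no neighbour in $K(M)$, then $K(M)\triangle\{X\}$ is the set of non-bases of a matroid in $\MM_{n,r}$.
\end{lemma}
\begin{proof}
If $X\in K(M)$, then we relax the circuit-hyperplane $X$. Otherwise, we verify the exchange axiom for the bases other than $X$. Let $B_1,B_2$ be such bases, let $e\in B_1\setminus B_2$, and choose $f\in B_2\setminus B_1$ such that $B_1-e+f$ is a basis of $M$. If $B_1-e+f=X$, then there is another element $f'\in B_2\setminus B_1$, because $B_2\ne X$. The set $B_1-e+f'$ is a neighbour of $X$, and hence a basis.
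\end{proof}

Let $\Ucal:=\{U(M):M\in\MM_{n,r}\}$. By Lemma \ref{lemma:toggle}, the matroids with a given $U(M)=U\in\Ucal$ correspond bijectively, through $W(M)$, to the stable sets of $J(n,r)$ that avoid $\Gamma[U]$.

From now until the end of Section \ref{sec:few}, a statement about a single rank refers to a sequence $r=r(n)$ with $r/n\to\rho\in(0,\frac12]$. Thus $s=(\rho+o(1))n$ and $\log v=(h(\rho)+o(1))n$.

\begin{lemma}\label{lemma:stable}\mbox{}
\begin{enumerate}[(i)]
\item $J(n,r)$ has a stable set of size at least $v/n$.
\item There is a collection $\Acal$ of $2^{o(v/n)}$ subsets of $V$, each of size at most $\frac{1+o(1)}{1-\rho}\cdot\frac vn$, such that every stable set of $J(n,r)$ is contained in a member of $\Acal$.
\end{enumerate}
\end{lemma}

Part (i) is due to Graham and Sloane \cite{GrahamSloane}. Part (ii) is due to Bansal, Pendavingh, and Van der Pol \cite{BPvdP}; see also \cite[Section 2.4]{PvdPbases}. They show that each stable set lies in a set $S\cup A$, where $|S|=O(v\log n/n^2)$, $|A|\le v/(n-s+1)$, and $A$ is determined by $S$.

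\subsection{Entropy}
We write $\HH$ for Shannon entropy. Let $W$ be a random subset of $V$. By concavity of the logarithm,
\begin{equation}\label{eq:gibbs}
\HH(W)+\EE|W|\log\lambda\le\log\sum_{Y:\,\PP(W=Y)>0}\lambda^{|Y|},
\end{equation}
with equality if $\PP(W=Y)$ is proportional to $\lambda^{|Y|}$ on its support. We also need Shearer's Lemma \cite{CGFS}, which was first applied to matroid enumeration in \cite{BPvdPentropy}.

\begin{lemma}\label{lemma:shearer}
If a probability distribution $\mu$ on the subsets of $V$ includes each vertex with probability at least $\beta$, then $\sum_A\mu(A)\HH(W\cap A)\ge\beta\,\HH(W)$.
\end{lemma}

\subsection{The rank}
Call $r$ {\em central} if $|r-n/2|\le n^{2/3}$. For the other ranks, Hoeffding's inequality gives
\begin{equation}\label{eq:far}
\binom nr\le2^n e^{-2n^{1/3}}=o\left(\frac1n\binom n{\lfloor n/2\rfloor}\right).
\end{equation}

\begin{lemma}\label{lemma:rank}
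If $1/n\le\lambda\le1$, then the rank of $\RM_n(\lambda)$ is central with probability tending to $1$.
\end{lemma}
\begin{proof}
The sum of $\lambda^{d(M)}$ over $\MM_{n,r}$ is at most $(1+\lambda)^{\binom nr}$. For $r=\lfloor n/2\rfloor$ it is at least $(1+\lambda)^{\binom nr/n}$, by Lemma \ref{lemma:stable}(i). Now use \eqref{eq:far}.
\end{proof}

It therefore suffices to prove Theorems \ref{thm:paving} and \ref{thm:minor} for $\RM_{n,r}(\lambda)$, for an arbitrary sequence of central ranks.

\section{\label{sec:clusters}Clusters of non-bases}
\subsection{Clusters and stars}
In \cite[Section 1.2]{PvdPbases}, Conjecture \ref{conj:paving} is supported by the heuristic that large connected sets of non-bases are few in number. We make this quantitative, and then apply a Peierls argument.

\begin{definition}[Cluster]
A set $C\subseteq V$ with $|C|\ge2$ is a {\em cluster of} $M\in\MM_{n,r}$ if it is a component of the subgraph of $J(n,r)$ induced by $K(M)$. A {\em cluster} is a cluster of some matroid in $\MM_{n,r}$.
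\end{definition}

\begin{definition}[Star]
If $D$ is a circuit of $M$ with $|D|<r$, then $\{X\in V:X\supseteq D\}$ is the {\em star} of $D$, and its {\em width} is $r-|D|$. If $H$ is a hyperplane of $M$ with $|H|>r$, then $\{X\in V:X\subseteq H\}$ is the {\em star} of $H$, and its {\em width} is $|H|-r$.
\end{definition}

Stars play the role of the local covers in \cite{BPvdP}. A star is a connected set of non-bases, so it is contained in every cluster of $M$ that it meets. If $X$ and $Y$ are adjacent non-bases, then by submodularity
\begin{equation}\label{eq:submod}
X\cap Y\text{ is dependent, or }X\cup Y\text{ is not spanning.}
\end{equation}
Consequently, every cluster has more than $s$ vertices.

Put $L:=\lceil\log^2n\rceil$, and call a hyperplane {\em huge} if it omits fewer than $L$ elements of $[n]$.

\begin{lemma}\label{lemma:stars}
Every cluster $C$ of $M$ is a union of stars of huge hyperplanes and of further stars whose widths sum to at most $2|C|/L$.
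\end{lemma}
\begin{proof}
Among the stars contained in $C$, we take
\begin{enumerate}[(a)]
\item the stars of the huge hyperplanes;
\item the star of each circuit $D$ that lies in an $r$-set of rank $r-1$ whose closure is not huge; and
\item the star of each hyperplane that contains a circuit of size $r$.
\end{enumerate}
We first check that these cover $C$. Let $X\in C$. If $X$ is a circuit, then \eqref{eq:submod}, applied to a neighbour of $X$ in $C$, shows that the hyperplane $\cl(X)$ has more than $r$ elements. So $X$ is in a star of type (c). Otherwise, $X$ contains a circuit $D$ with $|D|<r$. Pick $e\in D$, extend $D-e$ to a maximal independent subset of $X$, and extend that to an independent set $I$ of size $r-1$. The hyperplane $\cl(I)$ contains $X$. If it is huge, then $X$ is in a star of type (a). If not, then the $r$-set $I+e$ shows that the star of $D$ is of type (b).

Consider a circuit $D$ as in (b), and let $X\supseteq D$ be the $r$-set given there. For each $x\in X\setminus D$ and $y\notin\cl(X)$, the set $X-x+y$ has rank $r-1$ and contains $D$. So the star of $D$ has at least $(r-|D|)L$ members of rank $r-1$. An $r$-set of rank $r-1$ contains only one circuit, and hence the widths of the stars of type (b) sum to at most $|C|/L$.

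Finally, consider a hyperplane $H$ as in (c), containing the circuit $X$ of size $r$. For each $x\in X$ and $y\in H\setminus X$, the set $X-x+y$ has closure $H$. There are $(|H|-r)r$ such sets, and distinct hyperplanes yield distinct sets. So the widths of the stars of type (c) sum to at most $|C|/r\le|C|/L$.
\end{proof}

\subsection{Bounding the number of clusters}
A connected set of $j$ vertices of $J(n,r)$ may take $\Theta(j\log n)$ bits to describe, even when one of its vertices is known. For a cluster, $o(j)$ bits are enough.

\begin{lemma}\label{lemma:clusters}
The number of clusters with $j$ vertices is at most $v\,2^{O(j/\log n)}$, uniformly in $j$.
\end{lemma}
\begin{proof}
Let $C$ be a cluster of $M$ with $|C|=j$, and fix stars as in Lemma \ref{lemma:stars}. If $C$ contains the star of a huge hyperplane, let $C_0$ be the union of all such stars in $C$. Otherwise, let $C_0$ consist of a single vertex of $C$. In the second case there are at most $v$ possibilities for $C_0$. In the first case there are at most $2^{n^L}$, and this is $2^{O(j/\log n)}$, because then $j\ge\binom{n-L}{r}=2^{\Omega(n)}$.

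We now explore $C$. Start with a queue that contains the vertices of $C_0$, and process the vertices in the queue one by one. When $Y$ is processed, we announce those of the further stars that meet $\Gamma[\{Y\}]$ and were not announced earlier. Their vertices are appended to the queue, unless they have been in it before. Vertices that enter together do so in lexicographic order. Since $C$ is connected and each vertex of $C\setminus C_0$ is in one of the further stars, the processed vertices are exactly those of $C$.

We record the exploration as a word. To announce a star of width $w$ at $Y$, we write two elements of $[n]$ that specify a vertex $Y'\in\Gamma[\{Y\}]$ of the star, then the $w$ elements of $Y'\setminus D$ or $H\setminus Y'$, and then an end marker. This takes $w+3\le4w$ symbols from an alphabet of size $n+1$. Whether the $w$ elements lie in $Y'$ tells us which kind of star is meant. After each processed vertex, we write a special separator.

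The set $C_0$ and the word determine $C$. The word has $j$ separators and at most $T:=\lfloor8j/L\rfloor$ other symbols, so the number of possible words is at most
\begin{equation*}
\sum_{t=0}^T\binom{j+t}{t}(n+1)^t\le\left(\frac{e(j+T+1)(n+1)}{T}\right)^T=2^{O(j/\log n)}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:sum}
For each fixed $0<\theta<1$, we have $\sum_{U\in\Ucal}\theta^{|U|}\le\exp\left(v(\theta+o(1))^s\right)$. In particular, if $\rho=1/2$ and $\theta<1/4$, then $\sum_{U\in\Ucal,\,U\ne\emptyset}\theta^{|U|}=o(1)$.
\end{corollary}
\begin{proof}
Each $U\in\Ucal$ is a disjoint union of clusters, so $\sum_U\theta^{|U|}\le\prod_C(1+\theta^{|C|})\le\exp\left(\sum_C\theta^{|C|}\right)$, where $C$ ranges over all clusters. By Lemma \ref{lemma:clusters},
\begin{equation*}
\sum_C\theta^{|C|}\le v\sum_{j>s}\left(\theta\,2^{O(1/\log n)}\right)^j=v(\theta+o(1))^s.
\end{equation*}
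If $\rho=1/2$, then the right-hand side is $(2\sqrt\theta+o(1))^n$.
\end{proof}

\subsection{Clusters in the random matroid}
Let $Z(\lambda)$ be the sum of $\lambda^{|W|}$ over the stable sets $W$ of $J(n,r)$. The sum of $\lambda^{d(M)}$ over all $M\in\MM_{n,r}$ is at least $Z(\lambda)$, and the sum over those with $U(M)=U$ is at most $\lambda^{|U|}Z(\lambda)$. Hence
\begin{equation}\label{eq:peierls}
\PP\big(U(\RM_{n,r}(\lambda))=U\big)\le\lambda^{|U|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:paving}]
Let $r$ be central. Sum \eqref{eq:peierls} over the nonempty $U\in\Ucal$, and apply Corollary \ref{cor:sum} with $\theta=\lambda_0$.
\end{proof}

For larger $\lambda$, we can still show that clusters are scarce.

\begin{lemma}\label{lemma:scarce}
Fix $\lambda_0<1$ and let $\lambda\le\lambda_0$. Then $|U(\RM_{n,r}(\lambda))|\le v/n^6$ with probability tending to $1$.
\end{lemma}
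\begin{proof}
Fix $\theta\in(\lambda_0,1)$. By \eqref{eq:peierls} and Corollary \ref{cor:sum}, the probability of failure is at most
\begin{equation*}
(\lambda_0/\theta)^{v/n^6}\exp\left(v(\theta+o(1))^s\right).
\end{equation*}
This tends to $0$, as $s$ is linear in $n$.
\end{proof}

\section{\label{sec:minors}Sparse paving minors}
\subsection{Inserting a minor}
Fix a sparse paving matroid $N$ with $k$ non-bases. We identify $E(N)$ with a subset of $[n]$, and choose a set $S\subseteq[n]\setminus E(N)$ of size $r-r(N)$. Put
\begin{equation*}
\Omega:=\left\{S\cup A:A\in\binom{E(N)}{r(N)}\right\},\qquad P:=\{S\cup A:A\in K(N)\},\qquad B:=\Omega\cup\Gamma[P].
\end{equation*}
The set $P$ is stable. If $\sigma$ is a permutation of $[n]$ and $K(M)\cap\sigma\Omega=\sigma P$, then $(M/\sigma S)|\sigma E(N)$ is isomorphic to $N$. For a uniformly random $\sigma$, each vertex lies in $\sigma B$ with probability
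\begin{equation}\label{eq:pi}
\pi:=\frac{|B|}{v}\le\frac{k\,r(n-r)+O(1)}{v}.
\end{equation}

We will erase the non-bases in $\sigma B$ and insert $\sigma P$ in their place. Insertion of a single circuit-hyperplane was used in \cite{PvdPsymmetry}. The point here is that Shearer's Lemma limits the information lost by erasing, while the new minor gives away where it was inserted. For $\Fcal\subseteq\MM_{n,r}$, write $w(\Fcal):=\sum_{M\in\Fcal}\lambda^{|W(M)|}$.

\begin{lemma}[Insertion Lemma]\label{lemma:insert}
Let $1/n\le\lambda\le1$ and $Z\ge1$, and let $U\in\Ucal$ satisfy $|U|\le v/n^6$. Suppose that $\Fcal\subseteq\Ex{N}\cap\MM_{n,r}$, that $U(M)=U$ for all $M\in\Fcal$, and that $w(\Fcal)\le Z$. Then there is a set $\Gcal\subseteq\MM_{n,r}$ with
\begin{equation*}
w(\Fcal)\le\frac{n^{O(1)}Z^{(1+o(1))\pi}}{v}\,w(\Gcal),
\end{equation*}
such that each $M'\in\Gcal$ has $U(M')=U$ and $d(M')\le\max_{M\in\Fcal}d(M)+k$. The error terms do not depend on $\lambda$, $Z$, $U$, or $\Fcal$.
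\end{lemma}
\begin{proof}
We may assume that $\Fcal\ne\emptyset$. Draw $M\in\Fcal$ with probability proportional to $\lambda^{|W(M)|}$, and put $W:=W(M)$. For $A\subseteq V$, define
\begin{equation*}
F(A):=\HH(W\cap A)+\EE|W\cap A|\log\lambda,
\end{equation*}
so that $F(V)=\log w(\Fcal)$. For a permutation $\sigma$, let $\phi(\sigma):=F(V)-F(V\setminus\sigma B)$. Entropy is monotone, so $\phi(\sigma)\ge|B|\log\lambda\ge-|B|\log n$. If $\sigma$ is uniformly random, then Lemma \ref{lemma:shearer} and linearity of expectation give $\EE_\sigma F(V\setminus\sigma B)\ge(1-\pi)F(V)$. Therefore $\EE_\sigma\phi(\sigma)\le\pi\log Z$.

Call $\sigma$ {\em good} if $\sigma B\cap U=\emptyset$. The probability that $\sigma$ is not good is at most $\pi|U|=O(n^{-4})$. Using the lower bound on $\phi$ for such $\sigma$, we find that the average of $\phi$ over the good permutations is at most $(1+o(1))\pi\log Z+o(1)$. By Jensen's inequality,
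\begin{equation}\label{eq:jensen}
\frac1{n!}\sum_{\sigma\text{ good}}2^{-\phi(\sigma)}\ge\frac12Z^{-(1+o(1))\pi}.
\end{equation}

Let $\sigma$ be good. By Lemma \ref{lemma:toggle}, for each $M\in\Fcal$ the set
\begin{equation*}
U\cup(W(M)\setminus\sigma B)\cup\sigma P
\end{equation*}
is the set of non-bases of a matroid $M'$, with $U(M')=U$ and $d(M')\le d(M)+k$. Let $\Gcal_\sigma$ be the set of these matroids, and let $\Gcal$ be the union of the $\Gcal_\sigma$. Applying \eqref{eq:gibbs} to $W\setminus\sigma B$, we obtain
\begin{equation}\label{eq:image}
w(\Gcal_\sigma)\ge\lambda^k2^{F(V\setminus\sigma B)}=\lambda^k2^{-\phi(\sigma)}w(\Fcal).
\end{equation}

It remains to bound the overlap of the $\Gcal_\sigma$. Let $M'\in\Gcal_\tau$, so that $K(M')\cap\tau\Omega=\tau P$. If also $M'\in\Gcal_\sigma$, then $K(M')$ agrees outside $\sigma B$ with $K(M)$ for some $M\in\Fcal$. As $M$ has no $N$-minor, $\sigma B$ must meet $\tau\Omega$. This holds for at most a fraction $|\Omega|\pi$ of all permutations $\sigma$, and so
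\begin{equation*}
\frac1{n!}\sum_{\sigma\text{ good}}w(\Gcal_\sigma)\le|\Omega|\,\pi\,w(\Gcal).
\end{equation*}
Combine this with \eqref{eq:jensen} and \eqref{eq:image}, and note that $\lambda^{-k}\le n^k$ and $|\Omega|\pi=O(n^2)/v$.
\end{proof}

\subsection{Minors of the random matroid}
We prove the following theorem, of which the case $\rho=1/2$ implies Theorem \ref{thm:minor} by Lemma \ref{lemma:rank}.

\begin{theorem}\label{thm:ranks}
Let $r/n\to\rho\in(0,\frac12]$, and let $N$ be a sparse paving matroid with $k$ non-bases.
\begin{enumerate}[(i)]
\item If $\lambda_0<1$, $k\rho\log(1+\lambda_0)<h(\rho)$, and $1/n\le\lambda\le\lambda_0$, then $\RM_{n,r}(\lambda)$ has an $N$-minor with probability tending to $1$.
\item If $k\rho<h(\rho)$, then the proportion of sparse paving matroids in $\MM_{n,r}$ with an $N$-minor tends to $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:stable}(ii), $\log Z(\lambda_0)\le\frac{1+o(1)}{1-\rho}\cdot\frac vn\log(1+\lambda_0)$. Together with \eqref{eq:pi}, this gives
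\begin{equation*}
\pi\log Z(\lambda_0)\le\big(k\rho\log(1+\lambda_0)+o(1)\big)n.
\end{equation*}
For (i), Lemma \ref{lemma:scarce} allows us to condition on $U(\RM_{n,r}(\lambda))=U$, where $|U|\le v/n^6$. Apply the Insertion Lemma with $Z=Z(\lambda_0)$ to the set $\Fcal$ of all matroids $M\in\Ex{N}\cap\MM_{n,r}$ with $U(M)=U$. The conditional probability that there is no $N$-minor is at most
\begin{equation*}
\frac{n^{O(1)}Z(\lambda_0)^{(1+o(1))\pi}}{v}\le2^{(k\rho\log(1+\lambda_0)-h(\rho)+o(1))n},
\end{equation*}
which tends to $0$ uniformly in $U$. For (ii), use the same computation with $U=\emptyset$ and $\lambda=\lambda_0=1$.
\end{proof}

Since $h(\rho)/\rho\to\infty$ as $\rho\to0$, each $N$ satisfies (ii), and (i) for every $\lambda_0<1$, when $\rho$ is small enough.

\section{\label{sec:few}Matroids with few non-bases}
This section is devoted to Theorem \ref{thm:count}. Put $u_r:=\binom nr/n$, $u:=u_{\lfloor n/2\rfloor}$, and $m:=\lfloor\delta u\rfloor$. Let $i_{t,r}$ be the number of stable sets of size $t$ in $J(n,r)$. For central $r$, let $a=(2+o(1))u_r$, with $a\ge2u_r$, bound the sizes of the sets in Lemma \ref{lemma:stable}(ii). By that lemma,
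\begin{equation}\label{eq:it}
i_{t,r}\le2^{o(u_r)}\frac{a^t}{t!}\quad\text{for all }t,\qquad\text{and}\qquad i_{t,r}\ge\frac{(0.975\,u_r)^t}{t!}\quad\text{for }t\le u_r/40.
\end{equation}

To replace the weight $\lambda^{|U|}$ in \eqref{eq:peierls}, we need that $i_{t,r}$ grows geometrically in $t$. The bounds \eqref{eq:it} differ by a factor of about $2^t$, so they are too crude when $t$ is near $m$. We overcome this by revealing a stable set in random order, as in Radhakrishnan's proof of Br\'egman's theorem \cite{Radhakrishnan}.

\begin{lemma}\label{lemma:growth}
If $r$ is central and $u_r\ge u/3$, then $i_{t,r}\le(2/9)^{m-t}\,i_{m,r}$ for all $0\le t\le m$.
\end{lemma}
\begin{proof}
We have $m\le u_r/40$ and $m=\Omega(u_r)$. If $t\le m/2$, then \eqref{eq:it} gives
\begin{equation*}
\frac{i_{t,r}}{i_{m,r}}\le2^{o(m)}\,2.1^t\,39^{-(m-t)}\le2^{o(m)}\left(\frac{2.1}{39}\right)^{m-t}\le\left(\frac29\right)^{m-t}.
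\end{equation*}
It therefore suffices to show that $i_{t+1,r}\ge\frac92i_{t,r}$ for $m/2\le t<m$. Call a stable $t$-set $I$ {\em saturated} if $|V\setminus\Gamma[I]|<5t$. We will show that only $o(i_{t,r})$ sets are saturated. Then $(t+1)i_{t+1,r}\ge(1-o(1))5t\,i_{t,r}$, as required.

Fix $A\in\Acal$. For $J\subseteq A$, put $f(J):=|A\setminus\Gamma[J]|$. Build a random stable set by repeatedly adding a uniformly random vertex of $A\setminus\Gamma[J]$ to the current set $J$, starting from $J=\emptyset$. Consider a saturated $I\subseteq A$, order it uniformly at random, and let $I_j$ consist of its first $j$ vertices. By Jensen's inequality, the probability that the first $t$ steps of the process produce $I$ is
\begin{equation*}
t!\;\EE\prod_{j=0}^{t-1}\frac1{f(I_j)}\ge t!\exp\left(-\sum_{j=0}^{t-1}\EE\ln f(I_j)\right)\ge\frac{t!}{\prod_{j=0}^{t-1}\EE f(I_j)}.
\end{equation*}
A vertex of $\Gamma[I]$ lies outside $\Gamma[I_j]$ with probability at most $1-j/t$. As $I$ is saturated, we get
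\begin{equation*}
\EE f(I_j)\le5t+a(1-j/t)\le a\left(\tfrac1{16}+1-j/t\right).
\end{equation*}
Since $2\exp\int_0^1\ln(\frac1{16}+x)\,dx<0.935$, the product of these expectations is at most $(0.94\,u_r)^t$. The probabilities for different $I$ sum to at most $1$, so $A$ contains at most $(0.94\,u_r)^t/t!$ saturated sets. There are $2^{o(t)}$ choices for $A$, and the claim follows by comparison with the lower bound in \eqref{eq:it}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The class in the theorem has at least $i^*:=i_{m,\lfloor n/2\rfloor}\ge39^m$ members. By \eqref{eq:far}, the ranks that are not central contribute only $2^{o(u)}=o(i^*)$ matroids. In rank $r$, the number of members of the class with $U(M)=U$ is at most
\begin{equation}\label{eq:givenU}
\sum_{t\le m-|U|}i_{t,r}.
\end{equation}

If $r$ is central and $u_r<u/3$, then $a\le0.68u$, so \eqref{eq:it} yields
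\begin{equation*}
i_{t,r}\le2^{o(u)}\,0.7^t\,39^{-(m-t)}\,i^*\le2^{o(u)}\,0.7^m\,(2/9)^{m-t}\,i^*\qquad(t\le m).
\end{equation*}
Summing \eqref{eq:givenU} over $U$ by Corollary \ref{cor:sum}, we see that these ranks also contribute $o(i^*)$ matroids in total.

So we may fix a central $r$ with $u_r\ge u/3$. By Lemma \ref{lemma:growth}, the sum \eqref{eq:givenU} is at most $\frac97(2/9)^{|U|}i_{m,r}$. As $2/9<1/4$, Corollary \ref{cor:sum} shows that only $o(i_{m,r})$ members of rank $r$ have $U(M)\ne\emptyset$. This proves the first statement.

For the second, let $Z:=\sum_{t\le m}i_{t,r}$ be the number of sparse paving members of rank $r$, and let $\Fcal$ consist of those without an $N$-minor. We have $m/a\le3\delta/2$, so Lemma \ref{lemma:stable}(ii) gives $\log Z\le(2h(3\delta/2)+o(1))u_r$. By \eqref{eq:pi},
\begin{equation*}
\pi\log Z\le\left(\tfrac k2\,h(3\delta/2)+o(1)\right)n.
\end{equation*}
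Apply the Insertion Lemma with $\lambda=1$ and $U=\emptyset$. For $t\ge m$, we have $i_{t+1,r}\le(v/m)\,i_{t,r}=O(n)\,i_{t,r}$, and hence $|\Gcal|\le\sum_{t\le m+k}i_{t,r}\le n^{O(1)}Z$. We conclude that
\begin{equation*}
|\Fcal|/Z\le2^{(\frac k2h(3\delta/2)-1+o(1))n}=o(1).\qedhere
\end{equation*}
\end{proof}

\section{\label{sec:large}Large minor-closed classes}
We now construct many matroids without a given large minor. The construction adds circuit-hyperplanes to a perturbation of a random $GF(q)$-representable matroid. Linear algebra over finite fields was used in a related way by Ellis, Ivan, and Leader \cite{EIL}, to obtain dense hypergraphs without daisies.

Let $R\in\MM_{n,r}$ be representable over $GF(q)$. The sets $X$ with $|X|\le r$ and $r_R(X)\ge|X|-1$ are the independent sets of a matroid, namely the truncation to rank $r$ of the matroid union of $R$ and $U_{1,n}$. Its set of non-bases is
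\begin{equation*}
K_R:=\{X\in V:r_R(X)\le r-2\}.
\end{equation*}
No basis of $R$ has a neighbour in $K_R$. By Lemma \ref{lemma:toggle}, each stable set $W$ of bases of $R$ therefore gives a matroid $M_{R,W}$ whose set of non-bases is $K_R\cup W$.

\begin{lemma}\label{lemma:nominor}
Every sparse paving minor of $M_{R,W}$ of rank $3$ has at most $6q^3$ elements.
\end{lemma}
\begin{proof}
Write the minor as $(M_{R,W}/S)|T$, where $S$ is independent and $|S|=r-3$. Then $r_R(S)\ge r-4$, so $R/S$ has rank at most $4$. Hence $T$ is covered by at most $q^3+q^2+q+1\le2q^3$ subsets $Y$ of rank at most $1$ in $R/S$. If $A$ is a $3$-subset of such a set $Y$, then $r_R(S\cup A)\le r-2$, so $A$ is a non-basis of the minor. The minor has no two adjacent non-bases, and so $|Y|\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
If $N$ is not sparse paving, then $\Ex{N}$ contains all sparse paving matroids, and we are done by Theorem \ref{thm:known}. So let $N$ be sparse paving. By duality, we may assume that its rank is at most its corank. Contracting $r(N)-3$ independent elements then gives a sparse paving minor of rank $3$ with more than $6q^3$ elements. By Lemma \ref{lemma:nominor}, every $M_{R,W}$ belongs to $\Ex{N}$.

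Choose $r$ so that $J(n,r)$ has as many stable sets as possible, and let $W$ be a uniformly random one. By Theorem \ref{thm:known}, $\HH(W)=(1+o(1))\log m_n$. In a uniformly random $r\times n$ matrix over $GF(q)$, any given $r$ columns are independent with probability
\begin{equation*}
\beta=\prod_{i=1}^r(1-q^{-i})>1-\frac1{q-1}.
\end{equation*}
By Lemma \ref{lemma:shearer}, there is a $GF(q)$-representable $R\in\MM_{n,r}$ whose set of bases $\mathcal B$ satisfies $\HH(W\cap\mathcal B)\ge\beta\,\HH(W)$. So $\mathcal B$ contains at least $2^{\beta\HH(W)}$ stable sets, and these give distinct members of $\Ex{N}\cap\MM_n$.
\end{proof}

\section{\label{sec:final}Final remarks}
\subsection{The position of the uniform distribution}
The value $\lambda=1$ is the largest constant for which Theorem \ref{thm:paving} could hold. Indeed, fix $\lambda>1$ and put $v=\binom n{\lfloor n/2\rfloor}$. A matroid of rank $\lfloor n/2\rfloor$ with only one basis has weight $\lambda^{v-1}$. All sparse paving matroids together have weight $2^{O(v/n)}$, by Theorem \ref{thm:known} and because each has $O(v/n)$ non-bases. So $\RM_n(\lambda)$ is sparse paving with probability tending to $0$.

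\subsection{The problem at $\lambda=1$}
The constant $1/4$ balances the roughly $2^n$ positions of a smallest cluster against its weight of roughly $\lambda^{n/2}$. Inequality \eqref{eq:peierls} ignores that the $\Theta(n^3)$ neighbours of such a cluster must all be bases. One might expect this to be very unlikely, but the following example calls for caution.

Identify $[n]$ with $GF(2)^d$, where $d\ge3$, and let $r=n/2-1$. The $r$-sets with sum zero form a stable set $I$ of size $v/n$. Let $H$ be a subgroup of index $2$. An $r$-set with exactly one element outside $H$ has its sum outside $H$, and $H\setminus\{0\}$ is the only $r$-subset of $H$ with sum zero. Thus a uniformly random subset of $I$ leaves room for the hyperplane $H$, of size $r+1$, with probability $1/2$. To rule out such hyperplanes at $\lambda=1$, it will not be enough to know that the circuit-hyperplanes form a random subset of some stable set of order $v/n$.

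\subsection{A challenge}
We do not know whether $\RM_n(\lambda)$ is asymptotically almost surely sparse paving for every fixed $\lambda<1$. Nor do we know a fixed $\lambda>0$ for which the conclusion of Theorem \ref{thm:minor} holds for all sparse paving matroids $N$. Both questions are natural next steps towards Conjectures \ref{conj:paving} and \ref{conj:minor}.

\end{document}
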